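\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\defeq}{\mathrel{\mathop:}=}

\title{Sums of two convex mappings with infinite valence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30C45, 30C55}

\begin{document}

\begin{abstract}
In 1968 Goodman showed that the sum of two normalized univalent
functions can have infinite valence, and he raised the question of
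what happens for convex functions. In 1973 Styer and Wright found two
convex functions whose sum is at least three-valent. We prove that
the valence can be infinite, for every choice of positive weights and
with mappings that are smooth up to the boundary. We also find how far
this can go. The largest valence in the disk of radius $r$ is of exact
order $1/(1-r)$. The values taken infinitely often form a set of
Hausdorff dimension at most $1/2$, and dimension $1/2$ occurs.
\end{abstract}

\maketitle
\baselineskip=18pt

\section{Introduction}

\subsection{Convex mappings and their means}
Throughout, $\D$ is the open unit disk and $\T$ is its boundary. An
analytic function $f$ on $\D$ is {\em normalized} if $f(0)=0$ and
$f'(0)=1$, and $\cS$ is the class of normalized univalent functions.
The solutions of $f(z)=a$ in $\D$, listed with multiplicity, are the
{\em $a$-points} of $f$. The {\em valence} of $f$ is the supremum of
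their number over $a\in\C$.

For $0\leq\alpha<1$, let $\cK(\alpha)$ consist of the normalized
functions for which $f'$ has no zeros and
\begin{equation}\label{eq:convex}
\rea\left(1+\frac{zf''(z)}{f'(z)}\right)>\alpha\qquad (z\in\D).
\end{equation}
These are the {\em convex functions of order $\alpha$}. The class
$\cK\defeq\cK(0)$ consists of the members of $\cS$ with convex image.
For $0<\lambda<1$ we study the mean
\begin{equation}\label{eq:mean}
F\defeq\lambda f+(1-\lambda)g.
\end{equation}

Problem 6.11 in Hayman's collection \cite{hayman} asked whether $F$ is
starlike and univalent whenever $f,g\in\cK$. MacGregor
\cite{macgregor} showed that $F$ is univalent for $|z|<1/\sqrt2$, but
need not be univalent in any larger disk. This leaves the question of
how large the valence of $F$ can be.

\subsection{The theorems of Goodman and of Styer and Wright}
Without convexity there is no bound at all.

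\begin{theorem}[Goodman \cite{goodman-sums,goodman-means}]
\label{thm:goodman}
If $1/(1+e^\pi)<\lambda<e^\pi/(1+e^\pi)$, then there are $f,g\in\cS$
for which $F$ has infinite valence.
\end{theorem}

Goodman raised the corresponding question for starlike and for convex
functions; see \cite{goodman-sums,goodman-open}. Styer and Wright
answered it in the first case and obtained a lower bound in the
second.

\begin{theorem}[Styer--Wright \cite{styer-wright}]\label{thm:sw}
The sum of two normalized starlike functions can have infinitely many
zeros. The sum of two functions in $\cK$ can have valence at least
three.
\end{theorem}

\begin{remark}
Accounts of this circle of problems are given by Campbell
\cite{campbell} and Goodman \cite{goodman-invitation}. To our
knowledge, three is the largest valence previously obtained for convex
functions, and it was not known whether the valence must be finite.
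\end{remark}

\subsection{Infinite valence}
Our first result settles the convex case. We write $A^m$ for the
analytic functions on $\D$ whose derivatives of order at most $m$
extend continuously to $\overline\D$, and we put
\[
\|h\|_m\defeq\max_{0\leq j\leq m}\ \sup_{\D}|h^{(j)}|,
\qquad A^\infty\defeq\bigcap_m A^m.
\]

\begin{theorem}\label{thm:main}
Let $0<\lambda<1$ and $0\leq\alpha<1/2$. Then there are
$f,g\in\cK(\alpha)\cap A^\infty$ such that $\lambda f+(1-\lambda)g$
takes some value infinitely often.
\end{theorem}

Since convex functions are starlike, we also get the following.

\begin{corollary}
The conclusion of Theorem \ref{thm:goodman} holds for every
$0<\lambda<1$, and $f$ and $g$ may be taken bounded and starlike.
\end{corollary}

\begin{remark}
Neither the range of $\alpha$ nor the smoothness can be improved in
the obvious way. If $\alpha\geq1/2$, then $f'$ and $g'$ have positive
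real part, by (\ref{eq:rep}) below, and so $F$ is univalent. If $f$
and $g$ are both analytic across $\T$, then $F$ has finite valence. In
our examples one of the two is analytic across $\T$.
\end{remark}

We deduce Theorem \ref{thm:main} from a more precise statement, which
determines how many $a$-points are possible.

\begin{theorem}\label{thm:points}
Let $0<\lambda<1$ and $0\leq\alpha<1/2$.
\begin{enumerate}
\item[(a)] If $f,g\in\cK$ and $a\in\C$, then the $a$-points $z_n$ of
$F$ satisfy
\[
\sum_n(1-|z_n|)<3.
\]
\item[(b)] There are $\sigma_0>0$ and $a\in\C$, depending only on
$\lambda$ and $\alpha$, with the following property. For every finite
or infinite sequence $r_n\in(0,1)$ with $\sum_n(1-r_n)\leq\sigma_0$,
there are $f,g\in\cK(\alpha)\cap A^\infty$ such that the $r_n$, with
their repetitions, are among the $a$-points of $F$.
\end{enumerate}
\end{theorem}

Let $V_\lambda(r)$ be the largest valence in $\{|z|\leq r\}$ of a mean
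(\ref{eq:mean}) with $f,g\in\cK$. Taking all the $r_n$ equal to $r$ in
(b), we obtain its order of growth.

\begin{corollary}\label{cor:growth}
For $0<r<1$,
\[
\left\lfloor\frac{\sigma_0}{1-r}\right\rfloor
\leq V_\lambda(r)<\frac{3}{1-r}.
\]
\end{corollary}

\subsection{Values taken infinitely often}
One may next ask how many values can be taken infinitely often. Let
\[
E(F)\defeq\{a\in\C: F\mbox{ has infinitely many $a$-points}\},
\]
and let $\dim$ denote Hausdorff dimension.

\begin{theorem}\label{thm:dim}
Let $0<\lambda<1$ and $0\leq\alpha<1/2$.
\begin{enumerate}
\item[(a)] For all $f,g\in\cK$ we have $\dim E(F)\leq1/2$.
\item[(b)] There are $f,g\in\cK(\alpha)\cap A^2$ with $\dim E(F)=1/2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The exponent $1/2$ also appears in the Sard--Federer theorem on the
critical values of a $C^2$ function of one real variable
\cite[3.4.3]{federer}, and our proof of (a) is a covering argument of
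the same kind. In (a), however, neither smoothness nor boundedness is
assumed.
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:cancel} constructs two convex mappings whose
derivatives cancel in the mean to infinite order at a boundary point.
Theorems \ref{thm:main} and \ref{thm:points} follow in Section
\ref{sec:points}. The two parts of Theorem \ref{thm:dim} are proved in
Sections \ref{sec:upper} and \ref{sec:example}. Section
\ref{sec:problems} lists some questions that remain.

\section{Cancellation at a boundary point}\label{sec:cancel}

We shall use the following classical results; see \cite{duren} and
\cite{pommerenke}.

\begin{fact}\label{fact}
\mbox{}
\begin{enumerate}
\item[(i)] For each $f\in\cK(\alpha)$ there is a probability measure
$\mu_f$ on $\T$ such that
\begin{equation}\label{eq:rep}
\log f'(z)=-2(1-\alpha)\int_\T\log(1-z\overline\xi)\,d\mu_f(\xi).
\end{equation}
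\item[(ii)] {\rm (Marx--Strohh\"acker)} If $f\in\cK$, then
$\rea(f(z)/z)>1/2$ on $\D$.
\item[(iii)] {\rm (Carath\'eodory)} Each $f\in\cK$ extends to a
continuous map of $\overline\D$ into the Riemann sphere.
\item[(iv)] {\rm (Noshiro--Warschawski)} An analytic function on a
convex domain is univalent if its derivative has positive real part.
\end{enumerate}
\end{fact}

For the rest of this section, fix $0<\lambda<1$ and
$0\leq\alpha<1/2$. Condition (\ref{eq:convex}) involves only two
derivatives. So we first make two derivatives cancel by an explicit
choice, and then remove the others by perturbations that are small in
$A^2$.

\begin{lemma}\label{lem:base}
There are $f_0,g_0\in\cK(\alpha)$, analytic near $\overline\D$, and a
number $\eta>0$, with the following properties.
\begin{enumerate}
\item[(i)] The mean $G_3\defeq\lambda f_0+(1-\lambda)g_0$ satisfies
$G_3'(1)=G_3''(1)=0$.
\item[(ii)] If $F\in A^2$ is normalized and $\|F-G_3\|_2\leq\eta$,
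then $g\defeq(F-\lambda f_0)/(1-\lambda)$ belongs to $\cK(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All powers below are principal. Put $\gamma\defeq2(1-\alpha)>1$, and
write $\gamma=\beta_1+\beta_2$ with $\beta_1>1$ and $\beta_2>0$. The
function
\[
\tau(t)\defeq t(1-\beta_1t)^{\beta_2/\beta_1}
\]
is analytic near $0$, with $\tau(0)=0$ and $\tau'(0)=1$. For small
$\rho>0$, its local inverse gives points $t_+$ and $t_-$ with
\[
\tau(t_+)=\rho(1-\lambda)^{1/\beta_1}e^{i\pi/(2\beta_1)},\qquad
\tau(t_-)=\rho\lambda^{1/\beta_1}e^{-i\pi/(2\beta_1)}.
\]
As $\rho\downarrow0$, we have $t_\pm\to0$ and
$\arg t_\pm\to\pm\pi/(2\beta_1)$. Since $\beta_1>1$, we may fix $\rho$
so that $0<\rea t_\pm<1/\beta_1$ and
$\tau(t_\pm)^{\beta_1}=t_\pm^{\beta_1}(1-\beta_1t_\pm)^{\beta_2}$.
Note that
\begin{equation}\label{eq:cancel}
\lambda\tau(t_+)^{\beta_1}+(1-\lambda)\tau(t_-)^{\beta_1}=0.
\end{equation}

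For $t\in\{t_+,t_-\}$, put
\[
s_1\defeq St,\qquad s_2\defeq S(1-\beta_1t)/\beta_2,\qquad
w_j\defeq1-1/s_j.
\]
Here $S>0$ is the same for both values of $t$, and is so large that
$\rea s_j>1/2$ in all four cases. Thus $|w_j|<1$. Let $f_t$ be the
normalized function with
\[
f_t'(z)=(1-w_1z)^{-\beta_1}(1-w_2z)^{-\beta_2}.
\]
It is analytic near $\overline\D$, its derivative has no zeros there,
and on the closed disk
\begin{equation}\label{eq:strict}
\rea\left(1+\frac{zf_t''(z)}{f_t'(z)}\right)
=1+\sum_{j=1}^2\beta_j\rea\frac{w_jz}{1-w_jz}>1-\frac\gamma2=\alpha.
\end{equation}
At the point $1$ we find
\[
f_t'(1)=s_1^{\beta_1}s_2^{\beta_2}
=S^\gamma\beta_2^{-\beta_2}\tau(t)^{\beta_1},\qquad
\frac{f_t''(1)}{f_t'(1)}=\sum_{j=1}^2\beta_j(s_j-1)=S-\gamma.
\]
Take $f_0\defeq f_{t_+}$ and $g_0\defeq f_{t_-}$. Then $G_3'(1)=0$ by
(\ref{eq:cancel}), and $G_3''(1)=(S-\gamma)G_3'(1)=0$.

In (ii), the function $g$ is normalized and
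$\|g-g_0\|_2\leq\eta/(1-\lambda)$. Now $g_0'\neq0$ and
(\ref{eq:strict}) hold on the compact set $\overline\D$, so both
properties pass to $g$ if $\eta$ is small enough.
\end{proof}

We keep this notation, and set $a_0\defeq G_3(1)$.

\begin{lemma}\label{lem:flat}
There are normalized functions $G_4,G_5,\dots$, each analytic near
$\overline\D$, such that $G_m-a_0$ vanishes to order at least $m$ at
$1$ and $\|G_m-G_3\|_2\leq\eta/4$. There is also a normalized
$G\in A^\infty$ with $\|G-G_3\|_2\leq\eta/4$ such that $G-a_0$ and all
its derivatives vanish at $1$.
\end{lemma}

\begin{proof}
For $0<\delta<1$ let
\[
\psi_\delta(z)\defeq\frac{\delta(1-z)}{1+\delta-z}
=\delta-\frac{\delta^2}{1+\delta-z}.
\]
On $\overline\D$ we have $|1+\delta-z|\geq\max\{\delta,|1-z|\}$, and
hence $|\psi_\delta^{(j)}|\leq j!\,\delta^{1-j}$ for all $j\geq0$. By
Leibniz's rule, for fixed $m$,
\begin{equation}\label{eq:peak}
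\|z^2\psi_\delta^m\|_{m-1}=O(\delta)\qquad(\delta\downarrow0).
\end{equation}
On the other hand, $z^2\psi_\delta(z)^m=(1-z)^m+O((1-z)^{m+1})$ near
$1$, whatever the value of $\delta$.

Suppose that $m\geq3$ and that
$G_m(z)=a_0+\kappa(1-z)^m+O((1-z)^{m+1})$. Put
\[
G_{m+1}\defeq G_m-\kappa z^2\psi_\delta^m,
\]
using (\ref{eq:peak}) to choose $\delta$ so that
$\|G_{m+1}-G_m\|_{m-1}\leq2^{-m}\eta$. Then $G_{m+1}$ is normalized,
and $G_{m+1}-a_0$ vanishes to order at least $m+1$ at $1$. The bound
in $A^2$ follows because $m-1\geq2$ and $\sum_{m\geq3}2^{-m}=1/4$. The
sequence converges in every $A^k$, and we take $G$ to be its limit.
\end{proof}

\section{Counting and prescribing the $a$-points}\label{sec:points}

\begin{proof}[Proof of Theorem \ref{thm:points} (a)]
By Fact \ref{fact} (ii), the function $q(z)\defeq F(z)/z$ has real
part greater than $1/2$.

Suppose first that $|a|<1/4$. Then every $a$-point lies in
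$\{|z|<1/2\}$. On this disk (\ref{eq:rep}) gives
$|\arg f'|,|\arg g'|\leq\pi/3$, so $\rea F'>0$. Hence there is at most
one $a$-point.

Now suppose that $|a|\geq1/4$. Since $|q|^{1/2}\leq\sqrt2\rea q^{1/2}$
and $q(0)=1$, the mean of $|F|^{1/2}$ over each circle $|z|=r$ is at
most $\sqrt2$. Jensen's formula and the concavity of the logarithm
give
\[
\sum_{|z_n|<r}\log\frac r{|z_n|}
\leq2\int_0^{2\pi}\log\left(1+2|F(re^{i\theta})|^{1/2}\right)
\frac{d\theta}{2\pi}\leq2\log(1+2\sqrt2)<3.
\]
Let $r\uparrow1$ and use $1-x\leq\log(1/x)$.
\end{proof}

For the converse we use a device from the study of zero sets of smooth
analytic functions: a function that is flat at a boundary point
absorbs the singularity of a Blaschke product with zeros on the radius
to that point. See Taylor and Williams \cite{taylor-williams}. We need
a quantitative form, so we give the estimates.

\begin{proof}[Proof of Theorem \ref{thm:points} (b)]
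Let $\sigma\defeq\sum(1-r_n)\leq1$, and put
\[
B\defeq\prod_nb_n,\qquad b_n(z)\defeq\frac{r_n-z}{1-r_nz}.
\]
The constants in this proof do not depend on the sequence $r_n$. On
$\D$ we have $|1-z|\leq2|1-r_nz|$, and
\[
1-b_n(z)=\frac{(1-r_n)(1+z)}{1-r_nz},\qquad
|b_n^{(j)}(z)|\leq\frac{2\,j!\,(1-r_n)}{|1-r_nz|^{j+1}}\quad(j\geq1).
\]
Since $|b_n|\leq1$, we have $|B-1|\leq\sum|b_n-1|$. When $B$ is
differentiated $j\geq1$ times, the terms in which exactly $l$ factors
are differentiated contribute at most $C_j\sigma^l|1-z|^{-j-l}$, where
$1\leq l\leq j$. Therefore
\begin{equation}\label{eq:blaschke}
|(B-1)^{(j)}(z)|\leq C_j\,\sigma\,|1-z|^{-2j-1}
\qquad(z\in\D,\ j\geq0).
\end{equation}

In particular, $B(0)=1+O(\sigma)$ and $B'(0)=O(\sigma)$. Let $p$ be
the Taylor polynomial of degree one of $1/B$ at the origin. For small
$\sigma$ the coefficients of $p-1$ are $O(\sigma)$, so $pB-1$ also
satisfies (\ref{eq:blaschke}), with other constants. Moreover, $pB-1$
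vanishes to second order at the origin.

With $G$ as in Lemma \ref{lem:flat}, define
\[
F\defeq a_0+(G-a_0)pB=G+(G-a_0)(pB-1).
\]
This function is normalized, and the $r_n$ are among its $a_0$-points.
By Taylor's formula, $G-a_0$ and each of its derivatives is
$O(|1-z|^k)$ for every $k$. So (\ref{eq:blaschke}) shows that all
derivatives of $F$ are bounded, whence $F\in A^\infty$, and that
$\|F-G\|_2\leq C\sigma$. If $\sigma_0$ is small enough and
$\sigma\leq\sigma_0$, then $\|F-G_3\|_2\leq\eta$. By Lemma
\ref{lem:base} (ii), we have $F=\lambda f_0+(1-\lambda)g$ with
$g\in\cK(\alpha)\cap A^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\sigma_0<1$. Apply Theorem \ref{thm:points} (b)
with $r_n=1-2^{-n}\sigma_0$, $n\geq1$.
\end{proof}

\section{An upper bound for the dimension}\label{sec:upper}

Here $f$ and $g$ are arbitrary members of $\cK$. Let $\mu_f$ and
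$\mu_g$ be their measures in (\ref{eq:rep}), with $\alpha=0$, and put
$\mu\defeq\mu_f+\mu_g$. Splitting the integral in (\ref{eq:rep}) into
a small arc about $\xi$ and its complement, we see that
\begin{equation}\label{eq:local}
|f'(z)|\leq C(1-|z|)^{-\beta}\quad\mbox{near $\xi\in\T$,\quad
whenever }\beta>2\mu_f(\{\xi\}).
\end{equation}
The same holds for $g$. We first dispose of the possibility that $f$
and $g$ cancel where both are infinite.

\begin{lemma}\label{lem:limit}
If $F$ is not univalent, then it has a limit, finite or infinite, at
every point of $\T$.
\end{lemma}

\begin{proof}
By rotation it suffices to consider the point $1$. If
$\mu_f(\{1\})<1/2$, then (\ref{eq:local}) shows that $f$ is bounded
near $1$. By Fact \ref{fact} (iii), $f$ has a finite limit there and
$g$ has a limit in the sphere, so $F$ has a limit. The same applies if
$\mu_g(\{1\})<1/2$.

Suppose that both masses are at least $1/2$. Removing mass $1/2$ at
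$1$ from the measure in (\ref{eq:rep}) gives
$|\arg((1-z)f'(z))|<\pi/2$, and likewise for $g$. Hence
$\rea((1-z)F'(z))>0$. But $(1-z)F'(z)$ is the derivative of $F$ with
respect to the variable $-\log(1-z)$, which ranges over a convex
domain. So $F$ is univalent by Fact \ref{fact} (iv).
\end{proof}

For $n\geq1$, let $W_n$ consist of the $2^n$ points
$(1-2^{-n})\exp(2\pi ij2^{-n})$. For $w\in W_n$ define
\[
m(w)\defeq\int_\T\frac{2^{-n}}{2^{-n}+|\xi-w|}\,d\mu(\xi).
\]
For each $\xi$, the sum of the integrands over $W_n$ is at most a
constant times $\sum_{j=1}^{2^n}1/j$. Thus
\begin{equation}\label{eq:sum}
\sum_{w\in W_n}m(w)\leq Cn.
\end{equation}

\begin{lemma}\label{lem:cover}
Let $0<\epsilon<1$, and let $U$ be an open disk such that
\begin{equation}\label{eq:U}
|f'(z)|+|g'(z)|\leq C_0(1-|z|)^{-\epsilon}\qquad(z\in U\cap\D).
\end{equation}
There is a constant $C$, depending only on $C_0$ and $\epsilon$, with
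the following property. If the $a$-points of $F$ accumulate at a point
of $U\cap\T$, then for infinitely many $n$ there is $w\in W_n$ with
\begin{equation}\label{eq:cover}
|a-F(w)|\leq C\,m(w)\,2^{-n(1-\epsilon)}.
\end{equation}
\end{lemma}

\begin{proof}
Take distinct $a$-points $z_1,z_2$ close to the point of accumulation,
and define $\delta=2^{-n}$ by
\[
\delta/2<\max\{|z_1-z_2|,\ 1-|z_1|,\ 1-|z_2|\}\leq\delta.
\]
Choose $w\in W_n$ with $|w-z_1|\leq5\delta$, and let $\Delta$ be the
convex hull of $w,z_1,z_2$. By taking $z_1$ and $z_2$ close enough to
the point of accumulation, we make $n$ as large as we please and
ensure that $\Delta\subset U$.

Let $z\in\Delta$. Then $|z-w|\leq6\delta$ and $1-|z|\leq7\delta$. For
$\xi\in\T$ we claim that
\[
\frac{1-|z|}{|\xi-z|}\leq\frac{16\,\delta}{\delta+|\xi-w|}.
\]
If $|\xi-w|\leq12\delta$, this holds because the left side is at most
$1$. Otherwise it follows from $|\xi-z|\geq|\xi-w|/2$. By
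(\ref{eq:rep}), both $|f''/f'|$ and $|g''/g'|$ are at most
$2\int|\xi-z|^{-1}d\mu(\xi)$. Together with (\ref{eq:U}), this gives
\begin{equation}\label{eq:second}
|F''(z)|\leq C\,m(w)\,(1-|z|)^{-1-\epsilon}\qquad(z\in\Delta).
\end{equation}

For $j=1,2$, Taylor's formula reads
\begin{equation}\label{eq:taylor}
a=F(w)+F'(w)(z_j-w)+R_j,
\end{equation}
where
\[
R_j=(z_j-w)^2\int_0^1t\,F''((1-t)z_j+tw)\,dt.
\]
Since $1-|(1-t)z_j+tw|\geq t\delta$, we get
$|R_j|\leq Cm(w)\delta^{1-\epsilon}$ from (\ref{eq:second}). It
remains to show that
\begin{equation}\label{eq:first}
|F'(w)|\leq C\,m(w)\,\delta^{-\epsilon}.
\end{equation}

If $|z_1-z_2|\geq\delta/4$, this follows by subtracting the two
equations (\ref{eq:taylor}). If $|z_1-z_2|<\delta/4$, then one of the
numbers $1-|z_j|$ exceeds $\delta/2$, and so both exceed $\delta/4$.
Then $1-|z|\geq\delta/4$ on all of $\Delta$, and by (\ref{eq:second})
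the oscillation of $F'$ on $\Delta$ is at most
$Cm(w)\delta^{-\epsilon}$. The mean of $F'$ over $[z_1,z_2]$ is zero,
so (\ref{eq:first}) holds in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim} (a)]
We may assume that $F$ is not univalent. Fix $1/2<s<1$, and choose
$0<\epsilon<1$ with $s(2-\epsilon)>1$. The set
\[
Z\defeq\{\xi\in\T:\mu(\{\xi\})\geq\epsilon/2\}
\]
is finite. By Lemma \ref{lem:limit}, there are only finitely many $a$
whose $a$-points accumulate at a point of $Z$. By (\ref{eq:local}),
the set $\T\setminus Z$ is covered by countably many disks $U$
satisfying (\ref{eq:U}), each with its own constant $C_0$.

Fix one such $U$. By H\"older's inequality and (\ref{eq:sum}),
\[
\sum_{n=1}^\infty\sum_{w\in W_n}
\left(m(w)2^{-n(1-\epsilon)}\right)^s
\leq\sum_{n=1}^\infty(Cn)^s\,2^{n(1-s(2-\epsilon))}<\infty.
\]
So the set of $a$ that satisfy (\ref{eq:cover}) for infinitely many
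$n$ has $s$-dimensional Hausdorff measure zero. For each $a\in E(F)$
the $a$-points accumulate somewhere on $\T$, and therefore $E(F)$ also
has $s$-dimensional measure zero. Now let $s\downarrow1/2$.
\end{proof}

\section{An example of dimension one half}\label{sec:example}

We build the example by adding polynomials to the function $G_5$ of
Lemma \ref{lem:flat}. At each stage the function is very flat at
finitely many points of $\T$. Schwarz's Lemma then lets us replace
each of these points by many nearby ones, at a small cost in $A^2$.
The polynomials come from interpolation with powers of the Dirichlet
kernel, as in Jackson's construction in approximation theory.

\begin{lemma}\label{lem:interp}
For each integer $k\geq1$ there is a constant $L_k\geq1$ with the
following property. Let $X$ be a set of $M$-th roots of unity. For
each $\zeta\in X$, let $\varphi_\zeta$ be analytic, with
$|\varphi_\zeta|\leq1$, on the disk $|z-\zeta|\leq1/M$. Then there is
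a polynomial $P$ of degree at most $L_kM$ such that
\begin{enumerate}
\item[(i)] $P(0)=P'(0)=0$;
\item[(ii)] $P-\varphi_\zeta$ vanishes to order at least $k+2$ at
$\zeta$, for each $\zeta\in X$;
\item[(iii)] $|P(z)|\leq L_k$ for $|z|\leq1+1/M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constants in this proof depend only on $k$. Let
\[
D(z)\defeq\frac1M\sum_{j=0}^{M-1}z^j=\frac{z^M-1}{M(z-1)},\qquad
Q(z)\defeq z^2D(z)^{k+3}.
\]
The two expressions for $D$ show that
\begin{equation}\label{eq:kernel}
|Q(z)|\leq C(1+M|z-1|)^{-k-3}\qquad(|z|\leq1+1/M).
\end{equation}
Let $T_\zeta(u)$ be the Taylor polynomial of degree $k+1$, at $u=0$,
of
\[
\varphi_\zeta(\zeta(1+u/M))\big/Q(1+u/M).
\]
The numerator and denominator are bounded by constants for
$|u|\leq1$, and the denominator equals $1$ at $u=0$. By Cauchy's
estimates and division of power series, the coefficients of $T_\zeta$
are bounded by a constant. Put
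\[
P(z)\defeq\sum_{\zeta\in X}T_\zeta(M(z/\zeta-1))\,Q(z/\zeta).
\]
The degree is at most $(k+3)M$, and (i) is clear. The term indexed by
$\zeta$ differs from $\varphi_\zeta$ by $O((z-\zeta)^{k+2})$, and it
vanishes to order at least $k+3$ at the other $M$-th roots of unity.
This gives (ii).

By (\ref{eq:kernel}), that term is at most $C(1+M|z-\zeta|)^{-2}$ in
modulus. If $\zeta_0$ is an $M$-th root of unity nearest to $z$, and
$\zeta=\zeta_0e^{2\pi ij/M}$ with $|j|\leq M/2$, then
$|z-\zeta|\geq|\zeta-\zeta_0|/2\geq2|j|/M$. Summing over $j$ gives
(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim} (b)]
We use the notation of Section \ref{sec:cancel}.

\smallskip
{\em Step 1: the parameters.} For $k\geq5$ put
\[
c_k\defeq\frac1{8\cdot3^{k+2}L_k},\qquad
\Lambda_k\defeq\left(\frac2{c_k}\right)^{k+1},
\]
and note that $\Lambda_k\geq10L_k^3$. Let
$n_0\geq\max\{7^5,\Lambda_5^2\}$ be an integer, to be taken large
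below. Put $k_{n_0}\defeq5$. For $n>n_0$, let $k_n$ be the largest
integer $k\in[5,n]$ with $\Lambda_k\leq\sqrt n$. Then $k_n\to\infty$.
Define
\[
M_n\defeq n!,\quad d_n\defeq n^{-3}M_n^{-2}\quad(n\geq n_0),\qquad
N_n\defeq\left\lfloor\tfrac17\,n^{1-4/k_{n-1}}\right\rfloor
\quad(n>n_0).
\]
Thus $1\leq N_n\leq n/7$ and $d_{n+1}\leq d_n/(n+1)^2$.

To each string of integers $j_m$, $n_0<m\leq n$, with $0\leq j_m<N_m$,
we attach a point and a value:
\[
\zeta\defeq\exp\left(2\pi i\sum_{n_0<m\leq n}\frac{j_m}{M_m}\right),
\qquad
v(\zeta)\defeq a_0+\sum_{n_0<m\leq n}\frac{j_m}{N_m}\,d_m.
\]
Factorial expansions are unique, so these points are distinct $M_n$-th
roots of unity. Let $X_n$ be the set that they form; in particular
$X_{n_0}=\{1\}$. Near $\zeta\in X_n$ we use the coordinate
\[
u\defeq M_n(z/\zeta-1).
\]

\smallskip
{\em Step 2: the induction.} We construct normalized functions $F_n$,
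$n\geq n_0$, each the sum of $G_5$ and a polynomial, such that
\begin{equation}\label{eq:induct}
|F_n(z)-v(\zeta)|\leq n\,d_n|u|^{k_n}
\qquad(\zeta\in X_n,\ |u|\leq1).
\end{equation}
Start with $F_{n_0}\defeq G_5$. If $n_0$ is large, then $G_5$ is
analytic for $|z|\leq1+1/M_{n_0}$, and (\ref{eq:induct}) holds for
$n=n_0$ because
\[
|G_5(z)-a_0|\leq C|z-1|^5=CM_{n_0}^{-5}|u|^5.
\]

Suppose that $F_{n-1}$ has been found. Write $k,c,L,\Lambda$ for
$k_n,c_{k_n},L_{k_n},\Lambda_{k_n}$. Let $\zeta\in X_n$, and let
$\zeta'\in X_{n-1}$ be obtained by dropping the last digit $j_n$. If
$|z-\zeta|\leq1/M_n$, then
\[
M_{n-1}|z-\zeta'|\leq\frac{1+2\pi(N_n-1)}n\leq\frac{7N_n}n
\leq n^{-4/k_{n-1}}.
\]
So the induction hypothesis gives
\[
|F_{n-1}(z)-v(\zeta')|\leq\frac{(n-1)d_{n-1}}{n^4}
=\frac{n\,d_n}{(n-1)^2}\leq d_n.
\]
It follows that
\[
\varphi_\zeta(z)\defeq v(\zeta)+d_nu^k(u+c)-F_{n-1}(z)
\]
has modulus at most $4d_n$ for $|u|\leq1$. Lemma \ref{lem:interp},
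after scaling, provides a polynomial $P_n$ of degree at most $LM_n$
that interpolates these functions, with $|P_n|\leq4Ld_n$ for
$|z|\leq1+1/M_n$.

Put $F_n\defeq F_{n-1}+P_n$, which is again normalized. For
$|u|\leq1$, the function $P_n-\varphi_\zeta$ is bounded by $8Ld_n$,
and it vanishes to order at least $k+2$ at $u=0$. By Schwarz's Lemma,
\begin{equation}\label{eq:model}
|F_n(z)-v(\zeta)-d_nu^k(u+c)|\leq8Ld_n|u|^{k+2}\qquad(|u|\leq1).
\end{equation}
Since $2+8L\leq\Lambda\leq n$, this implies (\ref{eq:induct}).

\smallskip
{\em Step 3: the limit is a mean of convex functions.} Bernstein's
inequality says that $\|P'\|_0\leq(\deg P)\|P\|_0$ for every
polynomial $P$. Hence
\[
\|P_n\|_2\leq4L^3M_n^2d_n\leq n^{-5/2}.
\]
So $F_n$ converges in $A^2$ to a normalized function $F$, and
$\|F-G_5\|_2\leq\eta/2$ if $n_0$ is large. By Lemmas \ref{lem:base}
and \ref{lem:flat}, we have $F=\lambda f_0+(1-\lambda)g$ with
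$g\in\cK(\alpha)\cap A^2$.

\smallskip
{\em Step 4: values taken infinitely often.} We show that $E(F)$
contains the compact set
\[
Y\defeq\left\{a_0+\sum_{m>n_0}\frac{j_m}{N_m}\,d_m:\
0\leq j_m<N_m\right\}.
\]
Fix $b\in Y$ and $n>n_0$. Let $\zeta\in X_n$ be given by the digits of
$b$ up to index $n$. On the circle $|u+c|=c/2$ we have
$c/2\leq|u|\leq3c/2$. By the choice of $c$ and $\Lambda$, on this
circle
\[
|d_nu^k(u+c)|\geq\frac{d_n}\Lambda,\qquad
8Ld_n|u|^{k+2}\leq\frac{d_n}{2\Lambda}.
\]
The disk $|u+c|\leq c/2$ lies in $\D$, since $|z|\leq1-c/(2M_n)$
there. Also $\|P_m\|_0+d_m\leq\sqrt m\,d_m$ for each $m>n_0$, so
\[
\|F-F_n\|_0+|b-v(\zeta)|\leq\sum_{m>n}\sqrt m\,d_m
\leq\frac{2d_n}{(n+1)^{3/2}}<\frac{d_n}{2\sqrt n}
\leq\frac{d_n}{2\Lambda}.
\]
Combining these estimates with (\ref{eq:model}), we get
\[
|F(z)-b-d_nu^k(u+c)|<|d_nu^k(u+c)|\qquad(|u+c|=c/2).
\]
By Rouch\'e's theorem, $F$ has a $b$-point inside this circle. That
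point lies in $\D$, within $1/M_n$ of $\T$. Since $n$ is arbitrary,
$b\in E(F)$.

\smallskip
{\em Step 5: the dimension of $Y$.} Let $\nu$ be the probability
measure on $Y$ obtained by choosing the digits independently and
uniformly. If two digit sequences first differ at the index $m$, then
the distance between the corresponding points is at least
\[
\frac{d_m}{N_m}-\sum_{l>m}d_l\geq\frac{7d_m}m-2d_{m+1}\geq d_{m+1}.
\]
So a Borel set $J$ with $d_{n+2}\leq\operatorname{diam}J<d_{n+1}$
satisfies
\[
\nu(J)\leq\prod_{n_0<m\leq n}N_m^{-1}.
\]
Since $k_m\to\infty$, we have $\log N_m\sim\log m$, and the product is
$(n!)^{-1+o(1)}$. On the other hand, $d_{n+2}=(n!)^{-2+o(1)}$. Thus,
for each $s<1/2$, we have $\nu(J)\leq(\operatorname{diam}J)^s$ for all
sets $J$ of sufficiently small diameter. Summing over a fine cover of
$Y$ shows that $Y$ has positive $s$-dimensional Hausdorff measure.
Hence $\dim E(F)\geq1/2$, and equality holds by part (a).
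\end{proof}

\section{Further problems}\label{sec:problems}

Corollary \ref{cor:growth} gives the order of $V_\lambda(r)$, but we
have made no attempt to optimize the constants.

\begin{problem}\em
Does $(1-r)V_\lambda(r)$ have a limit as $r\uparrow1$? If so, how does
it depend on $\lambda$?
\end{problem}

Theorem \ref{thm:dim} does not decide what happens at the critical
exponent.

\begin{problem}\em
Are there $f,g\in\cK$ for which $E(F)$ has positive
$\frac12$-dimensional Hausdorff measure?
\end{problem}

\end{document}
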